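\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\title[The $L^2$-domain of the forward integral]{The $L^2$-domain of the forward stochastic integral w.r.t. fractional Brownian motion $H>\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

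\begin{abstract}
Let $B$ be a $d$-dimensional fractional Brownian motion with parameter $\frac12<H<1$ and let $Y_t=g(t,B_t)$. Under an integrability assumption of $L^1$ type in time, we give a necessary and sufficient condition for the forward integral of $Y$ to exist in $L^2(\PP)$, and we write its variance as an explicit sum of squares. This identifies the Hilbert space of integrands, whose description was left open by Ohashi and Russo, with the direct sum of a line and two anisotropic Sobolev spaces. We also find the optimal exponents in their two theorems. In particular, their isometry holds whenever $Y\otimes Y\in L^p$ for some $p>\frac1H$, and the integral may diverge for $p=\frac1H$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\frac12<H<1$ and $0<T<\infty$. Let $B=(B^{(1)},\ldots,B^{(d)})$ be a fractional Brownian motion (FBM) on $\R_+$, so that its coordinates are independent centered Gaussian processes with covariance
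$$R(s,t)=\tfrac12\{s^{2H}+t^{2H}-|t-s|^{2H}\}.$$
Given a Borel function $g:[0,T]\times\R^d\to\R^d$, we put $Y_t=g(t,B_t)$ and
$$I^-(\epsilon):=\frac1\epsilon\int_0^T\langle Y_t,B_{t+\epsilon}-B_t\rangle dt.$$
We say that the forward integral $\int_0^TY_td^-B_t$ of Russo and Vallois \cite{RV} \emph{exists} if $I^-(\epsilon)$ belongs to $L^2(\PP)$ for small $\epsilon$ and converges there as $\epsilon\downarrow0$. The purpose of this article is to determine when this happens.

Several methods give sufficient conditions for integrating against $B$. The pathwise theories \cite{young,zahle} ask for regularity of the trajectories of $Y$, and the comparison with the divergence operator \cite{AN} asks for Malliavin differentiability. The covariance of divergence integrals of $g(B)$ was computed in \cite{MMW}, and the dependence of the integral on $g$ was studied in \cite{FGR,FT} under the name of stochastic currents. The stochastic sewing lemma \cite{Le} reaches much rougher integrands. With its help, Hairer and Li \cite{HL} integrate distributions in time, and Matsuda and Perkowski \cite{MP} prove convergence of Riemann sums for every bounded time-independent $g$. Matsuda and Mayorcas \cite{MM} bound the moments of $\int g(B)dB$ by any H\"older--Besov norm of $g$ of order greater than $\frac1{2H}-1$. For deterministic integrands the exact answer is known: the integral is an isometry on a Sobolev space $\cH$ of order $\frac12-H$, see \cite{PT,jolis}.

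The work closest to ours is that of Ohashi and Russo \cite{OR}; see also \cite{ORV} for $H<\frac12$. They introduce the projection
$$\Lambda^-(\epsilon,\delta;s,t):=\frac1{\epsilon\delta}\E\big[(B_{s+\epsilon}-B_s)\otimes(B_{t+\delta}-B_t)\,\big|\,B_s,B_t\big]$$
and compute its pointwise limit $\Lambda(s,t)$, a quadratic polynomial in $(B_s,B_t)$. They show that the limit holds in $L^q(\Omega\times[0,T]^2)$ for $q<\min\{\frac1{2H-1},\frac1{2-2H}\}$. Their main theorem follows: if $Y^{\otimes_2}(s,t):=Y_s\otimes Y_t$ satisfies
\begin{equation}\label{ORcond}
Y^{\otimes_2}\in L^p(\Omega\times[0,T]^2)\quad\text{for some }p>\max\Big\{\frac1{2H-1},\frac1{2-2H}\Big\},
\end{equation}
then the forward integral exists and
\begin{equation}\label{ORiso}
\Big\|\int_0^TY_td^-B_t\Big\|_2^2=\E\int_{[0,T]^2}\langle Y_s\otimes Y_t,\Lambda(s,t)\rangle dsdt.
\end{equation}
The threshold in \eqref{ORcond} is at least $2$, and it blows up as $H\downarrow\frac12$ and as $H\uparrow1$. Two problems are left open in \cite[Remark 5.1]{OR}. One is the $L^q$-convergence for all $q<\frac1{2-2H}$. The other is the analysis of the Hilbert space $\cH_R$ obtained by completing the integrands under \eqref{ORiso}.

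Theorem \ref{TH1} shows that the optimal ranges are $q<\frac1{2-2H}$ and $p>\frac1H$. No condition on the size of $Y$ can take cancellations into account, however, and our main result, Theorem \ref{TH2}, replaces such conditions by an exact criterion. It applies to every $g$ such that
\begin{equation}\label{stand}
\sum_{k\in\mathbb Z}\E\Big(\int_{e^k}^{e^{k+1}}\big(t^H|Y_t|+|\langle Y_t,B_t\rangle|\big)\frac{dt}t\Big)^2<\infty,
\end{equation}
where $g$ and $Y$ are extended by zero outside $(0,T]$. By the H\"older continuity of $B$, \eqref{stand} holds as soon as $\int_0^Tt^{\theta-1}|Y_t|dt\in L^r(\PP)$ for some $\theta<H$ and $r>2$. In particular it holds if $Y^{\otimes_2}\in L^p$ with $p>\frac1H$. Theorem \ref{TH3} then identifies $\cH_R$.

The proof combines three classical tools: the Lamperti transform \cite{lamperti}, Hermite expansions (used for fractional currents in \cite{FT}), and the Gaussian Hodge decomposition \cite{shigekawa}. Together they split the problem into scalar ones. The main difficulty is to treat these uniformly in the Hermite degree, since the regularization is not stationary in logarithmic time.

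\medskip
\noindent\textbf{Notation}: We set $\alpha:=2H$, $\lambda_n:=(n\vee1)^{1/\alpha}$, $\bar w:=|w|\wedge1$ and $B_{s,t}:=B_t-B_s$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $H$ and on the parameters shown as subscripts. The Fourier transform is $\hat f(\tau)=\int e^{-i\tau u}f(u)du$, and the \emph{spectral density} of $K\in L^1(\R)$ is $\hat K/2\pi$. For $y\in L^1(\R;\R^d)$ we put
$$\|y\|_\cH^2:=c_H\int_\R|\hat y(\xi)|^2|\xi|^{1-2H}d\xi\in[0,\infty].$$
The constant is chosen so that this equals $H(2H-1)\iint\langle y_s,y_t\rangle|t-s|^{2H-2}dsdt$ for bounded $y$. The standard Gaussian measure on $\R^d$ is $\gamma$, and $\langle\cdot,\cdot\rangle_\gamma$, $\|\cdot\|_\gamma$ refer to $L^2(\gamma)$. The span of the Hermite polynomials of total degree $n$ is $\cP_n$. We use standard facts on Wiener chaos from \cite{janson}.

\section{Main results}

We begin with the optimal form of Theorems 2.1 and 2.2 of \cite{OR}.

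\begin{theorem}\label{TH1}
\leavevmode
\begin{enumerate}
\item[(a)] Let $1\le q<\infty$. Then $\Lambda^-(\epsilon,\delta;\cdot)\to\Lambda$ in $L^q(\Omega\times[0,T]^2)$ as $(\epsilon,\delta)\downarrow0$ if and only if $q<\frac1{2-2H}$.
\item[(b)] Suppose that $Y^{\otimes_2}\in L^p(\Omega\times[0,T]^2)$ with $p>\frac1H$, or more generally that $Y\in L^r(\Omega;L^p[0,T])$ with $p>\frac1H$ and $r>2$. Then the forward integral exists and \eqref{ORiso} holds, with an absolutely convergent right-hand side.
\item[(c)] There is a function $g$ with $Y^{\otimes_2}\in L^{1/H}(\Omega\times[0,T]^2)$ and $\E I^-(\epsilon)\to+\infty$.
\end{enumerate}
\end{theorem}

To state the criterion, we pass to self-similar variables:
$$X_u:=e^{-Hu}B_{e^u},\qquad h(u,x):=e^{Hu}g(e^u,e^{Hu}x),\qquad\zeta(u,x):=\langle x,h(u,x)\rangle.$$
Let $h_n(u)\in\cP_n^d$ and $\zeta_n(u)\in\cP_n$ be the Hermite components of $h(u,\cdot)$ and $\zeta(u,\cdot)$. Under \eqref{stand} they are well defined, and their Fourier transforms in $u$ are locally square integrable (Lemma \ref{additive}).

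Let $\nabla^*e:=\langle x,e\rangle-\operatorname{div}e$ be the Gaussian divergence and $\cD_n:=\{e\in\cP_n^d;\nabla^*e=0\}$. Then $\cP_n^d$ is the orthogonal sum of $\nabla\cP_{n+1}$ and $\cD_n$, and $\cD_0=\{0\}$. We may therefore write
$$h_n=\nabla\phi_{n+1}+h_n^\perp,\qquad\phi_{n+1}:=\frac{\nabla^*h_n}{n+1},\qquad h_n^\perp(u)\in\cD_n.$$
With the derivative taken in the sense of distributions, we set
$$\psi_n:=H\zeta_n-\partial_u\phi_n,\qquad n\ge1.$$
Finally, let $\sigma$ be the probability density on $\R$ proportional to $\cosh(\pi\tau)|\Gamma(-H+i\tau)|^2$. Put $\sigma_n:=\sigma^{*n}$, with $\sigma_0$ the Dirac mass, and
$$\nu_1(\tau):=\frac12\int_\R(\tau-2\xi)^2\sigma(\xi)\sigma(\tau-\xi)d\xi,\qquad\nu_n:=\nu_1*\sigma_{n-1}.$$
We will show that, uniformly in $n\ge1$ and $\tau\in\R$,
\begin{equation}\label{weights}
\sigma_n(\tau)\asymp n\big(n^{\frac1{2H}}+|\tau|\big)^{-1-2H},\qquad\nu_n(\tau)\asymp\big(n^{\frac1{2H}}+|\tau|\big)^{1-2H}.
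\end{equation}

\begin{theorem}\label{TH2}
Assume \eqref{stand}. The forward integral $\int_0^TY_td^-B_t$ exists if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] The limit $\displaystyle m(g):=\lim_{\epsilon\downarrow0}H\int_\epsilon^T\E\langle Y_t,B_t\rangle\frac{dt}t$ exists in $\R$.
\item[(ii)] $\displaystyle\cN(g):=\sum_{n\ge1}\int_\R\Big(\|\hat\psi_n(\tau)\|_\gamma^2\,\sigma_n(\tau)+\|\hat h_n^\perp(\tau)\|_\gamma^2\,\nu_n(\tau)\Big)d\tau<\infty$.
\item[(iii)] $\displaystyle\cV(\epsilon):=\epsilon^{2H-3}\,\E\int_\R\Big|\int_t^{t+\epsilon}Y_sds\Big|^2dt\to0$ as $\epsilon\downarrow0$.
\end{enumerate}
In this case the integral has mean $m(g)$, and
\begin{equation}\label{iso}
\Big\|\int_0^TY_td^-B_t\Big\|_2^2=m(g)^2+\cN(g).
\end{equation}
\end{theorem}

Conditions (i) and (ii) say that the only possible limit is square integrable. Condition (iii) is a Besov condition of type $B^{1/2-H}_{2,\infty}$, with vanishing at small scales. It is weaker than $\E\|Y\|_\cH^2<\infty$, because $\E\|Y\|_\cH^2$ is a constant multiple of $\int_0^\infty\cV(\epsilon)\frac{d\epsilon}\epsilon$. Example \ref{power} shows that it does not follow from (i) and (ii).

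Let $\cH_R$ be the completion of the integrands satisfying \eqref{ORcond} under the seminorm \eqref{ORiso}, modulo null elements. Let $\mathbb S$ be the Hilbert space of sequences $(y_n)_{n\ge1}$, where $y_n$ is a $\cP_n$-valued tempered distribution supported in $(-\infty,\log T]$, $\hat y_n$ is a function, and
$$\|y\|_{\mathbb S}^2:=\sum_{n\ge1}\int_\R\|\hat y_n(\tau)\|_\gamma^2\,\sigma_n(\tau)d\tau<\infty.$$
Define $\mathbb S^\perp$ in the same way, with $(\cD_n,\nu_n)$ in place of $(\cP_n,\sigma_n)$. By \eqref{weights}, these are anisotropic Sobolev spaces, of orders $-\frac12-H$ and $\frac12-H$ in time. The second one is trivial when $d=1$.

\begin{theorem}\label{TH3}
The map $g\mapsto\big(m(g),(\psi_n)_{n\ge1},(h_n^\perp)_{n\ge1}\big)$ extends to a unitary operator from $\cH_R$ onto $\R\oplus\mathbb S\oplus\mathbb S^\perp$.
\end{theorem}

The criterion also yields a substitute for It\^o's isometry, in which no derivative of $Y$ appears and the constant does not depend on $d$ or $T$.

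\begin{corollary}\label{COR}
Assume \eqref{stand} and {\rm(i)}. If $\E\|Y\|_\cH^2<\infty$, then the forward integral exists and
\begin{equation}\label{ito}
\Big\|\int_0^TY_td^-B_t-H\int_{0+}^T\langle Y_t,B_t\rangle\frac{dt}t\Big\|_2^2\lesssim\E\|Y\|_\cH^2,
\end{equation}
where the improper integral converges in $L^2(\PP)$. If $\phi_n=0$ for all $n$, then $\E\|Y\|_\cH^2<\infty$ is also necessary for existence, and the two sides of \eqref{ito} are comparable.
\end{corollary}

The following two examples are justified in Section \ref{last}.

\begin{example}\label{power}
Let $d=1$ and $g(t,x)=|x|^{-a}$ with $\frac12<a<1$. Then $\int_0^T|B_t|^{-a}d^-B_t$ exists if and only if
$$a<\frac32-\frac1{2H}.$$
Conditions (i) and (ii) hold for all $a\in(\frac12,1)$, so the obstruction is (iii). Condition \eqref{ORcond} covers none of these exponents, and Theorem \ref{TH1} covers only $a<H$.
\end{example}

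\begin{example}\label{sobolev}
Let $0<t_0<T$ and $\varsigma=\frac1{2H}-1$. For every Schwartz function $G:\R^d\to\R^d$,
$$\Big\|\int_{t_0}^TG(B_t)d^-B_t\Big\|_2\lesssim_{d,t_0,T}\|G\|_{W^{\varsigma,2}}+\|\langle x,G\rangle\|_{W^{\varsigma,2}}.$$
Thus, for second moments, the critical order of \cite{MM} is attained in the Sobolev scale.
\end{example}

\section{Preliminaries}

Throughout, $s=e^u$, $t=e^v$, $w=v-u$ and $\vartheta(x):=\frac12|x|^\alpha$.

\subsection{The Lamperti process and its spectral weights}
The process $X$ is stationary, and each of its coordinates has covariance
$$\rho(w)=\cosh(Hw)-\tfrac12|2\sinh(w/2)|^\alpha.$$
For $w>0$ we also have $2\rho(w)=e^{-Hw}+e^{Hw}(1-(1-e^{-w})^\alpha)$. These formulas give $\rho(w)=1-\vartheta(w)+O(w^2)$ for $|w|\le1$, and
\begin{equation}\label{rho}
0<\rho\lesssim e^{-(1-H)|w|},\qquad1-\rho\asymp\bar w^\alpha,\qquad|\rho^{(l)}|\lesssim\bar w^{\alpha-l}e^{-(1-H)|w|}\quad(l=1,2,3).
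\end{equation}
Differentiating twice, we find
$$\kappa(w):=(st)^{1-H}\vartheta''(t-s)=H^2\rho(w)-\rho''(w)\asymp\bar w^{\alpha-2}e^{-(1-H)|w|}.$$
Fix $c_0\in(0,\frac12]$ such that $\rho\le\exp(-c_0\bar w^\alpha)$, and put $E_n(w):=\exp(-c_0n\bar w^\alpha)$. Scaling on $\{|w|\le1\}$ gives
\begin{equation}\label{moments}
\int_\R|w|^l\kappa(w)E_n(w)dw\lesssim_l\lambda_n^{1-\alpha-l},\qquad l\ge0,\ n\ge0.
\end{equation}

The spectral density of $\rho$ is known (see e.g. \cite{NP}), and the lower bound below is the usual single big jump argument. We include the proofs.

\begin{lemma}\label{spectral}
The spectral densities of $\rho^n$ and of $-\rho''\rho^n+(\rho')^2\rho^{n-1}$, $n\ge1$, are $\sigma_n$ and $\nu_n$, and \eqref{weights} holds. For $n\ge0$, the spectral density of $\kappa\rho^n$ is comparable to $(\lambda_n+|\tau|)^{1-\alpha}$.
\end{lemma}

\begin{proof}
The covariance $R(s,t)$ is a multiple of $\operatorname{Re}\int_0^\infty(e^{it\xi}-1)(e^{-is\xi}-1)\xi^{-1-\alpha}d\xi$. Hence $\rho(w)$ is a multiple of $\operatorname{Re}\int J(y+w)\overline{J(y)}dy$, where $J(y)=(e^{ie^y}-1)e^{-Hy}$. With $z=-H-i\tau$,
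$$\hat J(\tau)=\int_0^\infty(e^{i\xi}-1)\xi^{z-1}d\xi=\Gamma(z)e^{i\pi z/2}.$$
The even part of $|\hat J|^2$ is $\cosh(\pi\tau)|\Gamma(z)|^2$, so $\rho$ has spectral density $\sigma$. Stirling's formula gives $\sigma\asymp(1+|\tau|)^{-1-\alpha}$. The spectral densities of $\rho'$, $-\rho''$ and $\kappa$ are $i\tau\sigma$, $\tau^2\sigma$ and $(H^2+\tau^2)\sigma$. That of $-\rho''\rho+(\rho')^2$ is therefore $\int(\xi^2-\xi(\tau-\xi))\sigma(\xi)\sigma(\tau-\xi)d\xi$, which equals $\nu_1$ after symmetrization. Multiplication by a power of $\rho$ corresponds to convolution with a power of $\sigma$.

Write $\lambda=\lambda_n$, $n\ge1$. We have $\sigma_n\lesssim\int\rho^n\lesssim\lambda^{-1}$. By \eqref{rho}, $|(\rho^n)^{(l)}(w)|\lesssim n|w|^{\alpha-l}$ for $l=2,3$. Split the integral in $2\pi\tau^2\sigma_n(\tau)=-\int e^{-i\tau w}(\rho^n)''dw$ at $|w|=1/|\tau|$, and integrate the outer part by parts. This gives $\sigma_n(\tau)\lesssim n|\tau|^{-1-\alpha}$ and proves the upper bound for $\sigma_n$.

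For the lower bound, let $\xi_1,\ldots,\xi_{n-1}$ be independent with density $\sigma$, and let $S$ be their sum. Since $1-\rho^{n-1}\lesssim n|w|^\alpha$, the truncation inequality for characteristic functions gives $\PP(|S|\ge y)\lesssim ny^{-\alpha}$. The same bound holds for $\max_l|\xi_l|$. If $|\tau|\ge C\lambda$ with $C$ large, both variables are thus smaller than $|\tau|/2$ with probability at least $\frac12$. Decomposing according to the largest of $n$ summands, we get
$$\sigma_n(\tau)=n\,\E\big[\sigma(\tau-S);\,|\tau-S|>\max_l|\xi_l|\big]\gtrsim n|\tau|^{-1-\alpha}.$$
Next, $\rho(\cdot/\lambda)^n\to e^{-\vartheta}$ in $L^1(\R)$, so $\lambda\sigma_n(\lambda\,\cdot)$ converges uniformly to a symmetric stable density. That density and all the $\sigma_n$ are continuous and positive. Hence $\sigma_n\gtrsim\lambda^{-1}$ on $\{|\tau|\le C\lambda\}$.

Now let $G\asymp(1+|\tau|)^{1-\alpha}$ and $L=\lambda+|\tau|$. We claim that $\int G(\tau-\xi)\sigma_n(\xi)d\xi\asymp L^{1-\alpha}$. The lower bound comes from $|\xi|\le\lambda$. Where $|\tau-\xi|\ge L/2$ we have $G(\tau-\xi)\lesssim L^{1-\alpha}$. Elsewhere $\sigma_n(\xi)\lesssim L^{-1}$, and $\int_{|y|<L}G\lesssim L^{2-\alpha}$. This proves the claim, and with it the statement on $\kappa\rho^n$. It also gives $\nu_1\le2(\tau^2\sigma)*\sigma\lesssim(1+|\tau|)^{1-\alpha}$. The function $\nu_1$ is even, and for $\tau\ge0$ the reverse bound comes from $\xi\in[-2,-1]$. The claim with $G=\nu_1$ completes the proof of \eqref{weights}.
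\end{proof}

\subsection{The covariance of the difference quotients}
For $\eta>0$ we introduce the functions
\begin{gather*}
\beta_\eta(x):=\frac{\vartheta(\eta)+\vartheta(x)-\vartheta(x-\eta)}\eta,\qquad
k_\eta(x):=\frac{\vartheta(x+\eta)+\vartheta(x-\eta)-2\vartheta(x)}{\eta^2},\\
\tilde k_\eta(x):=\eta^{\alpha-3}(\eta-|x|)^+.
\end{gather*}
We have $\beta_\eta(0)=0$, $\beta_\eta'(x)=\eta^{-1}\int_0^\eta\vartheta''(x-y)dy$ and $k_\eta(x)=\eta^{-1}\int_0^\eta\beta_\eta'(x+y)dy$. Treating $|x|\ge2\eta$ and $|x|<2\eta$ separately, one gets
\begin{equation}\label{flat}
\begin{gathered}
0\le\beta_\eta'(x)\lesssim(|x|+\eta)^{\alpha-2},\qquad|\beta_\eta(x)|\lesssim|x|^{\alpha-1},\\
0\le k_\eta(x),\,\tilde k_\eta(x)\lesssim|x|^{\alpha-2},\qquad|k_\eta'(x)|+|\tilde k_\eta'(x)|\lesssim|x|^{\alpha-3}.
\end{gathered}
\end{equation}
From now on $\eta=\epsilon/s$. Linear regression on $X_u$ gives
\begin{equation}\label{regression}
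D_u^\epsilon:=s^{1-H}\frac{B_{s,s+\epsilon}}\epsilon=c^\epsilon(u)X_u+Z_u^\epsilon,\qquad c^\epsilon(u)=\frac{(1+\eta)^\alpha-1-\eta^\alpha}{2\eta},
\end{equation}
where $Z_u^\epsilon$ is independent of $X_u$. For any one coordinate of these vectors, we put
$$k^{\epsilon,\delta}(u,v):=\E[D_u^\epsilon D_v^\delta],\qquad a^{\epsilon,\delta}(u,v):=\E[Z_u^\epsilon Z_v^\delta],\qquad b^\epsilon(u,v):=\E[Z_u^\epsilon X_v].$$
We also put $\tilde k^\epsilon(u,v):=(st)^{1-H}\tilde k_\epsilon(t-s)$.

\begin{lemma}\label{cov}
The following statements hold, with bounds uniform in $\epsilon,\delta>0$.
\begin{enumerate}
\item[(a)] $0\le c^\epsilon\lesssim1$, $\;0\le k^{\epsilon,\delta},\tilde k^\epsilon\lesssim\kappa(w)$, $\;|b^\epsilon|\lesssim\bar w\kappa(w)$ and $|a^{\epsilon,\delta}-k^{\epsilon,\delta}|\lesssim e^{-(1-H)|w|}$.
\item[(b)] The first partial derivatives of $b^\epsilon$ and of $a^{\epsilon,\delta}-k^{\epsilon,\delta}$ are $O(\kappa(w))$.
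\item[(c)] For $w\ne0$, as $(\epsilon,\delta)\downarrow0$, we have $c^\epsilon\to H$, $k^{\epsilon,\delta}\to\kappa(w)$, $\tilde k^\epsilon\to0$, $b^\epsilon\to-\rho'(w)$ and $a^{\epsilon,\delta}\to-\rho''(w)$.
\item[(d)] For $|w|\le1$,
\begin{align*}
a^{\epsilon,\epsilon}(u,v)&=k_\eta(w)+O(1),&\tilde k^\epsilon(u,v)&=\tilde k_\eta(w)+O(1),\\
b^\epsilon(u,v)&=\beta_\eta(w)+O(|w|),&b^\epsilon(v,u)&=\beta_\eta(-w)+O(|w|).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell^\epsilon(u,v):=\E[D_u^\epsilon X_v]$, again for one coordinate. Then
$$\ell^\epsilon(u,v)=s^{1-H}t^{-H}\int_{-s}^{t-s}\beta_\epsilon'(y)dy,\qquad k^{\epsilon,\delta}(u,v)=\frac{(st)^{1-H}}\delta\int_0^\delta\beta_\epsilon'(t-s+y)dy.$$
Moreover $c^\epsilon(u)=\ell^\epsilon(u,u)$, and
\begin{equation}\label{ab}
\begin{aligned}
b^\epsilon(u,v)&=\ell^\epsilon(u,v)-c^\epsilon(u)\rho(w),\\
(a^{\epsilon,\delta}-k^{\epsilon,\delta})(u,v)&=c^\epsilon(u)c^\delta(v)\rho(w)-c^\epsilon(u)\ell^\delta(v,u)-c^\delta(v)\ell^\epsilon(u,v).
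\end{aligned}
\end{equation}
Replacing $\beta_\epsilon'$ by $\vartheta''$ turns $\ell^\epsilon$ into $H\rho-\rho'$, which is also its limit. This gives (c). By \eqref{flat}, it also gives $0\le\ell^\epsilon\lesssim e^{-(1-H)|w|}$, and likewise $k^{\epsilon,\delta},\tilde k^\epsilon\lesssim\kappa$. Next,
\begin{align*}
\partial_v\ell^\epsilon&=-H\ell^\epsilon+(st)^{1-H}\beta_\epsilon'(t-s),\\
\partial_u\ell^\epsilon&=(1-H)\ell^\epsilon+s^{2-H}t^{-H}\big[\beta_\epsilon'(-s)-\beta_\epsilon'(t-s)\big].
\end{align*}
For $w\ge-1$ the last term is $O(e^{-Hw}+e^{-w}\kappa(w))$. For $w<-1$ it is $O((t/s)^{1-H})$ by the mean value theorem, because $|\beta_\epsilon''(x)|\lesssim|x|^{\alpha-3}$ for $x<0$. Hence both derivatives are $O(\kappa)$. Also $(c^\epsilon)'=(1-\alpha)c^\epsilon+s^{2-\alpha}\beta_\epsilon'(-s)$ is bounded. Now (a) and (b) follow from \eqref{ab} and $b^\epsilon(u,u)=0$.

For (d), let $x=e^w-1=w+O(w^2)$. By scaling, $k^{\epsilon,\epsilon}=e^{(1-H)w}k_\eta(x)$, $\tilde k^\epsilon=e^{(1-H)w}\tilde k_\eta(x)$ and
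\begin{align*}
b^\epsilon(u,v)&=c^\epsilon(u)\big(e^{-Hw}-\rho(w)\big)+e^{-Hw}\beta_\eta(x),\\
b^\epsilon(v,u)&=c^\epsilon(v)\big(e^{Hw}-\rho(w)\big)+e^{(1-H)w}\beta_\eta(-x).
\end{align*}
We conclude by \eqref{flat}, part (a) and the mean value theorem.
\end{proof}

\subsection{Additive functionals}
For a Borel function $z(u,x)$ we put
$$[z]^2:=\sum_{k\in\mathbb Z}\E\Big(\int_k^{k+1}|z(u,X_u)|du\Big)^2,$$
and we use the same notation for functions of $u$ alone. Assumption \eqref{stand} means that $[h]+[\zeta]<\infty$.

Recall that $\E[P(X_u)P'(X_v)]=\rho(w)^n\langle P,P'\rangle_\gamma$ for $P\in\cP_n$ and any polynomial $P'$. For $n\ge1$ and an integrable $\cP_n$-valued function $y$, the variable $A_ny:=\int y(u)(X_u)du$ therefore satisfies
\begin{equation}\label{An}
\|A_ny\|_2^2=\int_\R\|\hat y(\tau)\|_\gamma^2\,\sigma_n(\tau)d\tau.
\end{equation}
We extend $A_n$ by continuity to the Sobolev space on which the right-hand side is finite. It takes values in the $n$th chaos.

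\begin{lemma}\label{additive}
Let $z$ be real-valued with $[z]<\infty$.
\begin{enumerate}
\item[(a)] For each polynomial $P$, the function $f(u)=\int z(u,\cdot)P\,d\gamma$ is defined a.e., and $[f]\lesssim_P[z]$. For any function $f$ with $[f]<\infty$, we have $\sup_{\tau_0}\int_{\tau_0}^{\tau_0+1}|\hat f|^2\lesssim[f]^2$.
\item[(b)] The improper integral $A(z):=\int_\R\big(z(u,X_u)-\E z(u,X_u)\big)du$ converges in $L^2(\PP)$. Moreover $A(z)=\sum_{n\ge1}A_nz_n$ and
$$\|A(z)\|_2^2=\sum_{n\ge1}\int_\R\|\hat z_n\|_\gamma^2\,\sigma_nd\tau\lesssim_d[z]^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from the Cauchy--Schwarz inequality, since $\sup_{u\in[k,k+1]}|P(X_u)|$ has a finite second moment independent of $k$. For the second, $\|f*\mathbf 1_{[0,1]}\|_{L^2}\lesssim[f]$, and $|\widehat{\mathbf 1_{[0,1]}}|\gtrsim1$ on $[0,1]$. Apply this to $e^{-i\tau_0u}f(u)$.

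For (b), let $V_k=\int_k^{k+1}z(u,X_u)du$, and let $v_k^2$ be the $k$th term of $[z]^2$. By Fernique's theorem, $\E\exp(2\theta\sup_{[0,1]}|X|^2)<\infty$ for some $\theta>0$. The density of $(X_u,X_v)$ with respect to $\gamma\otimes\gamma$ is
$$(1-\rho^2)^{-d/2}\exp\Big(\frac{2\rho\langle x,y\rangle-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}\Big).$$
For small $\rho$ it differs from $1$ by at most $C\rho\,e^{\theta(|x|^2+|y|^2)}$. The Cauchy--Schwarz inequality now gives
$$|\operatorname{cov}(V_k,V_l)|\lesssim_de^{-(1-H)|k-l|}v_kv_l$$
for large $|k-l|$, and for bounded $|k-l|$ this estimate is trivial. Summation proves the convergence and the bound $\|A(z)\|_2\lesssim_d[z]$.

If $G$ is in the $n$th chaos, then $\E[G|X_u=\cdot\,]\in\cP_n$. Hence the $n$th chaos component of $V_k$ is $\int_k^{k+1}z_n(u)(X_u)du$. By (a) and \eqref{weights}, the truncations of $z_n$ converge in the norm \eqref{An}. Thus the $n$th component of $A(z)$ is $A_nz_n$.
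\end{proof}

\section{Proof of Theorems \ref{TH1}, \ref{TH2} and \ref{TH3}}

Theorem \ref{TH1} needs only a pointwise bound on $\Lambda^-$, and we prove it first. We then split $I^-(\epsilon)$ according to \eqref{regression} and study the two components separately.

\subsection{The analysis of the projection operator}
The variable
$$\Xi:=|X_u|^2+\frac{|X_v-\rho(w)X_u|^2}{1-\rho(w)^2}$$
is symmetric in $(u,v)$ and has the chi-square law with $2d$ degrees of freedom.

\begin{lemma}\label{domination}
For all $\epsilon,\delta>0$ and $w\neq0$,
$$|\Lambda^-(\epsilon,\delta;s,t)|\lesssim_d(1+\Xi)\Big(|t-s|^{2H-2}\mathbf 1_{\{|w|\le1\}}+(st)^{H-1}\mathbf 1_{\{|w|>1\}}\Big).$$
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the conditional expectations of $D_u^\epsilon$ and $D_v^\delta$ given $(X_u,X_v)$. As in \cite{OR}, Gaussian regression yields
\begin{gather*}
\Lambda^-(\epsilon,\delta;s,t)=(st)^{H-1}\big\{G\otimes G'-\E[G\otimes G']+k^{\epsilon,\delta}(u,v)I_{d\times d}\big\},\\
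G=c^\epsilon(u)X_u+b^\epsilon(u,v)\frac{X_v-\rho X_u}{1-\rho^2}.
\end{gather*}
By \eqref{rho} and Lemma \ref{cov}(a), $|G|\lesssim\bar w^{H-1}\Xi^{1/2}$. By symmetry the same holds for $G'$. Hence $|\Lambda^-|\lesssim_d(st)^{H-1}\bar w^{2H-2}(1+\Xi)$, which is the claim.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH1}:} (a) The convergence $\Lambda^-\to\Lambda$ holds pointwise, by Lemma \ref{cov}(c) and the formulas above. The bound in Lemma \ref{domination} belongs to $L^q$ for $q<\frac1{2-2H}$, so dominated convergence applies. For $q\ge\frac1{2-2H}$ we have $\Lambda\notin L^q$, because $\E\Lambda(s,t)=\vartheta''(t-s)I_{d\times d}$.

(b) We may assume $p\le2$. The condition $Y^{\otimes_2}\in L^p$ is the case $r=2p$. Since $\sup_{t\le T+\epsilon}|B_t|\int_0^T|Y_t|dt\in L^2(\PP)$, Fubini's theorem gives
\begin{equation}\label{polar}
\E[I^-(\epsilon)I^-(\delta)]=\E\int_{[0,T]^2}\langle Y_s\otimes Y_t,\Lambda^-(\epsilon,\delta;s,t)\rangle dsdt.
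\end{equation}
Choose $\theta>0$ with $\frac1p<H-2\theta$. Let $L$ be the $(H-\theta)$-H\"older constant of $B$ on $[0,T]$, which has moments of all orders. For $|w|\le1$, the identity $X_v-\rho X_u=t^{-H}B_{s,t}+(e^{-Hw}-\rho)X_u$ gives $\Xi\lesssim L^2|t-s|^{-2\theta}$. For $|w|>1$ we have $\Xi\lesssim|X_u|^2+|X_v|^2\lesssim_TL^2(st)^{-2\theta}$. The integrand in \eqref{polar} is therefore bounded by a constant times
$$(1+L^2)|Y_s||Y_t|\big(|t-s|^{2H-2-2\theta}+(st)^{H-1-2\theta}\big).$$
If $p'$ is the conjugate exponent of $p$, then $|x|^{2H-2-2\theta}\in L^{p'/2}[-T,T]$ and $t^{H-1-2\theta}\in L^{p'}[0,T]$. By Young's and H\"older's inequalities, the integral of this bound over $[0,T]^2$ is at most $C(1+L^2)\|Y\|_{L^p[0,T]}^2$. This has finite expectation because $r>2$. Hence \eqref{polar} converges to the right-hand side of \eqref{ORiso}, and $I^-(\epsilon)$ is Cauchy in $L^2(\PP)$.

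(c) Take $g(t,x)=t^{-H}(\log(eT/t))^{-1}(\operatorname{sgn}x_1,0,\ldots,0)$. Then $|Y_t|$ is deterministic, and it belongs to $L^{1/H}[0,T]$ because $\frac1H>1$. On the other hand,
$$\E I^-(\epsilon)=\sqrt{2/\pi}\int_{-\infty}^{\log T}\frac{c^\epsilon(u)}{1+\log T-u}du.$$
This tends to $+\infty$ by Fatou's lemma, since $0\le c^\epsilon\to H$.\qed

\subsection{The analysis of the drift component}
In the rest of this section we assume \eqref{stand}. The substitution $t=e^u$ and \eqref{regression} give
\begin{equation}\label{split}
I^-(\epsilon)=\int_\R c^\epsilon(u)\zeta(u,X_u)du+M^\epsilon,\qquad M^\epsilon:=\int_\R\langle h(u,X_u),Z_u^\epsilon\rangle du.
\end{equation}
Each coordinate of $D_u^\epsilon$ has standard deviation $(e^u/\epsilon)^{1-H}$, which bounds $c^\epsilon(u)$. For $u\le\log T$ we then have $|Z_u^\epsilon|\lesssim_\epsilon e^{(1-H)u}(|X_u|+\sup_{t\le T+\epsilon}|B_t|)$. Summing over unit intervals and using H\"older's inequality, we see that the two integrals in \eqref{split}, taken with absolute values, belong to $L^2(\PP)$ and $L^{3/2}(\PP)$ respectively. By independence, $\E M^\epsilon=0$.

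\begin{proposition}\label{drift}
As $\epsilon\downarrow0$, $A(c^\epsilon\zeta)\to HA(\zeta)$ in $L^2(\PP)$. Moreover, $\E I^-(\epsilon)$ converges if and only if {\rm(i)} holds, and then its limit is $m(g)$.
\end{proposition}

\begin{proof}
By dominated convergence $[(c^\epsilon-H)\zeta]\to0$, so the first claim follows from Lemma \ref{additive}. Next, $\E I^-(\epsilon)=\int c^\epsilon\zeta_0\,du$, and \eqref{regression} gives
$$\big|c^\epsilon(u)-H\mathbf 1_{\{u>\log\epsilon\}}\big|\lesssim\eta^{\alpha-1}\wedge\eta^{\alpha-2}.$$
The right-hand side decays exponentially in $|u-\log\epsilon|$, while $\int_k^{k+1}|\zeta_0|\to0$ as $k\to-\infty$. Hence $\E I^-(\epsilon)-H\int_{\log\epsilon}^\infty\zeta_0\,du\to0$.
\end{proof}

\subsection{The analysis of the orthogonal component}
The goal of this subsection is the following result.

\begin{proposition}\label{Mprop}
The family $M^\epsilon$ converges in $L^2(\PP)$ as $\epsilon\downarrow0$ if and only if {\rm(ii)} and {\rm(iii)} hold.
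\end{proposition}

Choose an orthonormal basis $(e_j)$ of $L^2(\gamma;\R^d)$ such that each $e_j$ belongs either to $\nabla\cP_{n_j+1}$ or to $\cD_{n_j}$. In the first case we call $j$ a \emph{gradient index} and set $\theta_j=n_j$. In the second case we set $\theta_j=-1$. When $j$ is fixed we write $n=n_j$ and $\lambda=\lambda_n$.

Let $\cL$ be the set of functions $f$ with $[f]<\infty$ whose support is bounded above. It contains the coefficients $f_j(u):=\langle h_{n_j}(u),e_j\rangle_\gamma$. For $f\in\cL$ and a kernel $K$, we put
$$M_j^\epsilon f:=\int_\R f(u)\langle e_j(X_u),Z_u^\epsilon\rangle du,\qquad K[f]:=\iint K(u,v)f(u)f(v)dudv.$$
The relevant kernels are $k^{\epsilon,\epsilon}\rho^n$, $\tilde K_j^\epsilon:=\tilde k^\epsilon\rho^n$ and
$$K_j^{\epsilon,\delta}(u,v):=a^{\epsilon,\delta}(u,v)\rho(w)^n+\theta_j\,b^\epsilon(u,v)b^\delta(v,u)\rho(w)^{n-1}.$$

\begin{lemma}\label{diag}
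For $f\in\cL$ we have $\E[M_j^\epsilon f\,M_j^\delta f]=K_j^{\epsilon,\delta}[f]$. The ranges of $M_j^\epsilon$ and $M_{j'}^\delta$ are orthogonal for $j\ne j'$. The component of $M^\epsilon$ in the chaos of order $n+1$ is $\sum_{n_j=n}M_j^\epsilon f_j$, and
\begin{equation}\label{sums}
\|M^\epsilon\|_2^2=\sum_jK_j^{\epsilon,\epsilon}[f_j]\in[0,\infty],\qquad\cV(\epsilon)=\sum_j\tilde K_j^\epsilon[f_j].
\end{equation}
\end{lemma}

\begin{proof}
Let $e,e'\in\cP_n^d$. Since $Z_u^\epsilon$ is independent of $X_u$, the variable $\langle e(X_u),Z_u^\epsilon\rangle$ lies in the chaos of order $n+1$. Two Gaussian integrations by parts give
\begin{align*}
\E\big[\langle e(X_u),Z_u^\epsilon\rangle\langle e'(X_v),Z_v^\delta\rangle\big]={}&a^{\epsilon,\delta}(u,v)\rho^n\langle e,e'\rangle_\gamma\\
&+b^\epsilon(u,v)b^\delta(v,u)\rho^{n-1}\sum_{k,l}\langle\partial_le^k,\partial_ke'^l\rangle_\gamma.
\end{align*}
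By the relation $\partial_l\partial_k^*=\partial_k^*\partial_l+\delta_{kl}$, the last sum equals $\langle\nabla\nabla^*e,e'\rangle_\gamma-\langle e,e'\rangle_\gamma$. The operator $\nabla\nabla^*$ equals $n+1$ on $\nabla\cP_{n+1}$ and $0$ on $\cD_n$. This proves the first two claims.

If $G$ is in the chaos of order $n+1$, then $\E[GZ_u^\epsilon|X_u=\cdot\,]$ is orthogonal to $\cP_{n'}^d$ for all $n'\ne n$, so it belongs to $\cP_n^d$. By Fubini's theorem, $\E[GM^\epsilon]$ does not change when $h$ is replaced by $h_n$. This identifies the chaos components. Since $M^\epsilon\in L^{3/2}(\PP)$ and polynomials are dense in $L^3(\PP)$, the first identity in \eqref{sums} follows.

Finally, for $f\in\cL$ put
\begin{equation}\label{U}
(U_jf)_t:=t^{-H}f(\log t)\,e_j(X_{\log t})\mathbf 1_{\{t>0\}}.
\end{equation}
For bounded deterministic $\chi$, the variable $\int\chi Ydt$ is in $L^2(\PP)$. As in Lemma \ref{additive}, it has the orthogonal expansion $\sum_j\int\chi\,U_jf_j\,dt$. Take $\chi=\mathbf 1_{[x,x+\epsilon]}$ and integrate the squared norms in $x$ to obtain the second identity.
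\end{proof}

For fixed $\epsilon$, the three kernels are $O_\epsilon(e^{(1-H)(u+v)})$; for $K_j^{\epsilon,\epsilon}$ this follows from the Cauchy--Schwarz inequality. Their quadratic forms are thus $[\,\cdot\,]$-continuous on functions supported in a fixed half-line $(-\infty,u_0]$. Since $|\theta_j|\le n$, Lemma \ref{cov}(a) gives the uniform bound
\begin{equation}\label{Kbound}
|K_j^{\epsilon,\delta}|+\tilde K_j^\epsilon+k^{\epsilon,\epsilon}\rho^n\lesssim(1+n\bar w^\alpha)\kappa E_n\lesssim\kappa.
\end{equation}
By Lemma \ref{cov}(c), $K_j^{\epsilon,\delta}$ tends to $-\rho''\rho^n-\theta_j(\rho')^2\rho^{n-1}$. For a gradient index this limit is $-(\rho^{n+1})''/(n+1)$. By Lemma \ref{spectral}, the spectral density $S_j$ of the limit is
\begin{equation}\label{Sj}
S_j=\begin{cases}\dfrac{\tau^2\sigma_{n+1}}{n+1}\asymp\tau^2(\lambda+|\tau|)^{-1-\alpha}&\text{for a gradient index},\\[2mm]
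\nu_n\asymp(\lambda+|\tau|)^{1-\alpha}&\text{otherwise}.\end{cases}
\end{equation}
We write
$$Q_j(f):=\int_\R|\hat f|^2S_j\,d\tau,\qquad\|f\|_{(n)}^2:=\int_\R|\hat f|^2(\lambda_n+|\tau|)^{1-\alpha}d\tau.$$

\begin{lemma}\label{uniform}
Uniformly in $j$, $\epsilon>0$ and $f\in\cL$, the quantities $(k^{\epsilon,\epsilon}\rho^n)[f]$, $\tilde K_j^\epsilon[f]$ and $K_j^{\epsilon,\epsilon}[f]$ are nonnegative and $O(\|f\|_{(n)}^2)$.
\end{lemma}

\begin{proof}
Let $U=U_jf$ and $U^\epsilon=U*\epsilon^{-1}\mathbf 1_{[0,\epsilon]}$. Then
\begin{equation}\label{Ueps}
(k^{\epsilon,\epsilon}\rho^n)[f]=\E\|U^\epsilon\|_\cH^2,\qquad\tilde K_j^\epsilon[f]=\epsilon^{\alpha-1}\E\|U^\epsilon\|_{L^2(\R)}^2.
\end{equation}
Together with Lemma \ref{diag}, this proves nonnegativity. If $\|f\|_{(n)}<\infty$, mollifying and then cutting off approximates $f$ in both $[\,\cdot\,]$ and $\|\cdot\|_{(n)}$, with supports in a fixed half-line. We may thus assume $f\in C_c^\infty$.

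Since $|\hat U^\epsilon(\xi)|\le(1\wedge\frac2{\epsilon|\xi|})|\hat U(\xi)|$, both quantities in \eqref{Ueps} are bounded by a constant times $\E\|U\|_\cH^2=(\kappa\rho^n)[f]$. By Lemma \ref{spectral}, this is comparable to $\|f\|_{(n)}^2$.

It remains to treat the symmetric kernel $W:=K_j^{\epsilon,\epsilon}-k^{\epsilon,\epsilon}\rho^n$. By \eqref{Kbound}, Lemma \ref{cov}(a,b) and $|\rho'|\lesssim\bar w\kappa$,
\begin{align*}
|W|&\lesssim(1+n|w|^\alpha)\kappa E_n,\\
|\partial_uW|&\lesssim\big(\kappa+n\bar w\kappa+n\bar w\kappa^2+n^2\bar w^3\kappa^3\big)E_n\lesssim\big(1+n|w|^{\alpha-1}+n^2|w|^{2\alpha-1}\big)\kappa E_n.
\end{align*}
By \eqref{moments} and Young's inequality, the operators with kernels $W$ and $\partial_uW$ have norms $O(\lambda^{1-\alpha})$ and $O(\lambda^{2-\alpha})$ on $L^2(\R)$. Let $\mathsf L$ be the Fourier multiplier $\lambda+|\tau|$. Then $\|\mathsf LW\|\lesssim\lambda^{2-\alpha}$, and by symmetry $\|W\mathsf L\|\lesssim\lambda^{2-\alpha}$. Interpolation between weighted $L^2$ spaces \cite[Section 5.4]{BL} gives $\|\mathsf L^{1/2}W\mathsf L^{1/2}\|\lesssim\lambda^{2-\alpha}$. Therefore
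$$|W[f]|\lesssim\lambda^{2-\alpha}\int_\R|\hat f|^2(\lambda+|\tau|)^{-1}d\tau\le\|f\|_{(n)}^2.\qedhere$$
\end{proof}

We can now settle the problem for a single index.

\begin{lemma}\label{single}
Let $f\in\cL$.
\begin{enumerate}
\item[(a)] $Q_j(f)\le\liminf_{\epsilon\downarrow0}K_j^{\epsilon,\epsilon}[f]$ and $\|f\|_{(n)}^2\lesssim\liminf_{\epsilon\downarrow0}(k^{\epsilon,\epsilon}\rho^n)[f]$.
\item[(b)] If $Q_j(f)<\infty$, then $M_j^\epsilon f$ converges in $L^2(\PP)$ to a limit $M_j^0f$ with $\|M_j^0f\|_2^2=Q_j(f)$, and $\tilde K_j^\epsilon[f]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the first lower limit is $C^2<\infty$, and let $\chi\in C_c^\infty$. We have $\iint|f(u)|\kappa(w)|\chi(v)|dudv\lesssim_\chi[f]$. By \eqref{Kbound}, we may thus pass to the limit in the Cauchy--Schwarz inequality for the form $K_j^{\epsilon,\epsilon}$, and we get
$$\Big|\int\hat f\,\overline{\hat\chi}\,S_j\,d\tau\Big|\le C\,Q_j(\chi)^{1/2}.$$
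Here Parseval's identity is justified by truncating $f$ and using Lemma \ref{additive}(a). By the Riesz theorem, there is $G\in L^2(S_jd\tau)$ of norm at most $C$ such that the tempered distribution $(\hat f-G)S_j$ annihilates every $\overline{\hat\chi}$. Hence $\hat f=G$ a.e. and $Q_j(f)\le C^2$. The same argument applies to $k^{\epsilon,\epsilon}\rho^n\to\kappa\rho^n$.

(b) For $f\in C_c^\infty$, the claims follow from Lemma \ref{diag}, \eqref{Kbound} and dominated convergence. In general, $Q_j(f)<\infty$ and $\hat f\in L^2_{\rm loc}$ imply $\|f\|_{(n)}<\infty$, by \eqref{Sj}. Since $Q_j\lesssim\|\cdot\|_{(n)}^2$, we conclude by density and Lemma \ref{uniform}.
\end{proof}

Lemma \ref{uniform} does not allow us to sum over $j$ under (ii). Indeed, for a gradient index, $S_j$ is much smaller than $(\lambda+|\tau|)^{1-\alpha}$ when $|\tau|\ll\lambda$. The next lemma describes the forms at these low frequencies, and it is the origin of condition (iii). For $y>0$, define
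$$\Psi(y):=\int_\R\big(k_y(z)+\beta_y(z)\beta_y(-z)\big)e^{-\vartheta(z)}dz,\qquad\tilde\Psi(y):=\int_\R\tilde k_y(z)e^{-\vartheta(z)}dz.$$

\begin{lemma}\label{rows}
\leavevmode
\begin{enumerate}
\item[(a)] We have $0\le\Psi(y),\tilde\Psi(y)\lesssim y^{\alpha-1}\wedge y^{\alpha-2}$. Both functions are bounded below by a positive constant on some interval $[y_0,2y_0]$.
\item[(b)] Let $j$ be a gradient index with $n\ge1$, and let $F\in\cL\cap W^{1,2}(\R)$. Then
$$\Big|K_j^{\epsilon,\epsilon}[F]-\lambda^{1-\alpha}\int_\R F(u)^2\,\Psi(\epsilon\lambda e^{-u})du\Big|\lesssim\lambda^{-1}\|F\|_{L^2}^2+\lambda^{-1-\alpha}\|F'\|_{L^2}^2.$$
The same estimate holds with $\tilde K_j^\epsilon$ and $\tilde\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $\tilde\Psi(y)\asymp y^{\alpha-1}\wedge y^{\alpha-2}$. If $\mathsf B$ is a real two-sided FBM and $\xi_z=y^{-1}e^{i\mathsf B_z}(\mathsf B_{z+y}-\mathsf B_z)$, then the integrand of $\Psi(y)$ equals $\E[\xi_{x+z}\overline{\xi_x}]$ for every $x$. It is thus positive definite and integrable, so $\Psi\ge0$.

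Let $y\le1$. By \eqref{flat} and the H\"older continuity of $\vartheta'$,
$$|k_y(z)-\vartheta''(z)|\lesssim|z|^{\alpha-2}\wedge y|z|^{\alpha-3},\qquad|\beta_y(z)-\vartheta'(z)|\lesssim y^{\alpha-1}.$$
Hence $\Psi(y)=\int(\vartheta''-(\vartheta')^2)e^{-\vartheta}dz+O(y^{\alpha-1})$. The integral equals $-\int(e^{-\vartheta})''dz=0$.

Let $y\ge1$. Then $|\beta_y(z)|\lesssim y^{\alpha-2}|z|$ and $k_y(z)=y^{\alpha-2}k_1(z/y)$, where $k_1$ is bounded and continuous with $k_1(0)=1$. Hence $y^{2-\alpha}\Psi(y)$ is bounded and tends to $\int e^{-\vartheta}>0$ as $y\to\infty$.

(b) For the symmetric kernel $K=K_j^{\epsilon,\epsilon}$ we use the elementary identity
$$K[F]=\int F(u)^2\Big(\int K(u,v)dv\Big)du-\frac12\iint K(u,v)\big(F(u)-F(v)\big)^2dudv.$$
By \eqref{Kbound} and \eqref{moments}, the last term is bounded by a constant times
$$\|F'\|_{L^2}^2\int w^2(1+n|w|^\alpha)\kappa E_n\,dw\lesssim\lambda^{-1-\alpha}\|F'\|_{L^2}^2.$$
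To evaluate $\int K(u,v)dv$, we compare $K$ with
$$K^\circ(w):=\big(k_\eta(w)+n\beta_\eta(w)\beta_\eta(-w)\big)e^{-n\vartheta(w)},\qquad\eta=\epsilon e^{-u}.$$
For $|w|\le1$ we have $|\rho-e^{-\vartheta}|\lesssim w^2$. Therefore $|\rho^n-e^{-n\vartheta}|\lesssim nw^2E_n$ and $|\rho^{n-1}-e^{-n\vartheta}|\lesssim(nw^2+|w|^\alpha)E_n$. Lemma \ref{cov}(d) and \eqref{flat} then give
$$|K-K^\circ|\lesssim\Big(1+n|w|^\alpha+n|w|^{2\alpha-2}(nw^2+|w|^\alpha)\Big)E_n\lesssim(1+n|w|^\alpha)^2E_n.$$
The integral of this bound over $[-1,1]$ is $O(\lambda^{-1})$. The integrals of $|K|$ and $|K^\circ|$ over $\{|w|>1\}$ are exponentially small in $n$, uniformly in $\eta$. Finally, the substitution $w=z/\lambda$ gives $\int K^\circ dw=\lambda^{1-\alpha}\Psi(\lambda\eta)$. This proves the first estimate. The second is obtained in the same way, with $K^\circ=\tilde k_\eta e^{-n\vartheta}$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Mprop}:} For a gradient index write $e_j=\nabla P_j$ with $P_j\in\cP_{n+1}$. The $P_j$ are orthogonal and $\|P_j\|_\gamma^2=\frac1{n+1}$. Moreover $\phi_{n+1}=\sum f_jP_j$, the sum running over the gradient indices with $n_j=n$. Hence
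$$\sum_jQ_j(f_j)=\sum_{n\ge1}\int_\R\Big(\tau^2\|\hat\phi_n\|_\gamma^2\,\sigma_n+\|\hat h_n^\perp\|_\gamma^2\,\nu_n\Big)d\tau.$$
Since $\sum_n\int\|\hat\zeta_n\|_\gamma^2\sigma_n<\infty$ by Lemma \ref{additive}, condition (ii) is equivalent to
\begin{equation}\label{Qsum}
\sum_jQ_j(f_j)<\infty.
\end{equation}
If $M^\epsilon$ converges, then \eqref{Qsum} follows from \eqref{sums}, Lemma \ref{single}(a) and Fatou's lemma. We may therefore assume \eqref{Qsum}, and we must show that the convergence of $M^\epsilon$ is equivalent to (iii).

Call a family of nonnegative functions $(\pi_j(\epsilon))_j$ \emph{tight} if
$$\lim_{N\to\infty}\limsup_{\epsilon\downarrow0}\sum_{n_j\ge N}\pi_j(\epsilon)=0.$$
There are finitely many indices of each degree. By Lemmas \ref{diag} and \ref{single}(b), $M^\epsilon$ converges if and only if $(K_j^{\epsilon,\epsilon}[f_j])_j$ is tight, and (iii) holds if and only if $(\tilde K_j^\epsilon[f_j])_j$ is tight. For a non-gradient index, both terms are $O(Q_j(f_j))$ by Lemma \ref{uniform} and \eqref{Sj}. These indices can thus be discarded.

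Let $j$ be a gradient index with $n\ge1$. Fix a real $\varphi\in C_c^\infty(-1,1)$ with integral one, and let $F_j=f_j*\lambda\varphi(\lambda\,\cdot)$. We have
$$|1-\hat\varphi(\tau/\lambda)|\lesssim\frac{|\tau|}{\lambda+|\tau|},\qquad|\hat\varphi(\tau/\lambda)|^2\lesssim(1+|\tau|/\lambda)^{-1-\alpha}.$$
Thus \eqref{Sj} and \eqref{weights} give
$$\|f_j-F_j\|_{(n)}^2+\lambda^{-1-\alpha}\|F_j'\|_{L^2}^2+\lambda^{-1}\|F_j\|_{L^2}^2\lesssim Q_j(f_j)+\int_\R|\hat f_j|^2\sigma_nd\tau.$$
The right-hand side is summable in $j$, by \eqref{Qsum} and by Lemma \ref{additive}(b) applied to the coordinates of $h$. By Lemma \ref{uniform} and the triangle inequality for nonnegative forms, replacing $f_j$ by $F_j$ does not affect the tightness of either family. The errors in Lemma \ref{rows}(b) do not affect it either.

For $N\ge1$, define a measure on $(0,\infty)$ by
$$\mu_N(E):=\sum_{j\text{ gradient},\ n_j\ge N}\lambda_{n_j}^{1-\alpha}\int_\R F_j(u)^2\,\mathbf 1_E(\lambda_{n_j}e^{-u})du.$$
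We have shown that the convergence of $M^\epsilon$ and condition (iii) are equivalent to
\begin{equation}\label{tauber}
\lim_{N\to\infty}\limsup_{\epsilon\downarrow0}\int\Phi(\epsilon y)\mu_N(dy)=0
\end{equation}
with $\Phi=\Psi$ and $\Phi=\tilde\Psi$, respectively. For either choice, Lemma \ref{rows}(a) gives, for some $c>0$,
$$\mu_N\Big(\Big[\frac{y_0}\epsilon,\frac{2y_0}\epsilon\Big]\Big)\lesssim\int\Phi(\epsilon y)\mu_N(dy)\lesssim\sum_{k\in\mathbb Z}2^{-c|k|}\mu_N\Big(\Big[\frac{2^k}\epsilon,\frac{2^{k+1}}\epsilon\Big]\Big).$$
Since $F_j$ vanishes for $u>1+\log T$, only finitely many indices charge a given bounded set, so $\mu_N$ is finite on bounded sets. Consequently $\sup_y\mu_N([y,2y])$ is finite whenever the upper limit as $y\to\infty$ is finite. The reverse Fatou lemma then yields
$$\limsup_{\epsilon\downarrow0}\int\Phi(\epsilon y)\mu_N(dy)\asymp\limsup_{y\to\infty}\mu_N([y,2y]),$$
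with both sides possibly infinite. Hence \eqref{tauber} is the same condition for $\Psi$ and for $\tilde\Psi$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{TH2}:} By \eqref{split}, $I^-(\epsilon)=\E I^-(\epsilon)+A(c^\epsilon\zeta)+M^\epsilon$. The criterion follows from Propositions \ref{drift} and \ref{Mprop}, and
\begin{equation}\label{limit}
\int_0^TY_td^-B_t=m(g)+H\sum_{n\ge1}A_n\zeta_n+\sum_jM_j^0f_j.
\end{equation}
It remains to compute the norm. For $P\in\cP_{n+1}$ and $n=n_j$, integration by parts gives
$$\E\big[\langle e_j(X_u),Z_u^\epsilon\rangle P(X_v)\big]=b^\epsilon(u,v)\rho(w)^n\langle e_j,\nabla P\rangle_\gamma.$$
If $e_j\in\cD_n$, this vanishes, so $M_j^0f_j$ is orthogonal to the range of $A_{n+1}$. If $e_j=\nabla P_j$ and $P=P_j$, it tends to $\partial_u[\rho(v-u)^{n+1}]/(n+1)$. For $f\in C_c^\infty$ we deduce that
$$\E\big[M_j^0f\;A_{n+1}(f'P_j)\big]=-\frac1{n+1}\iint f'(u)f'(v)\rho(w)^{n+1}dudv=-Q_j(f).$$
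Both factors have squared norm $Q_j(f)$, so $M_j^0f=-A_{n+1}(f'P_j)$. By density this also holds for $f=f_j$. The component of \eqref{limit} in the chaos of order $n+1$ is therefore the orthogonal sum
$$A_{n+1}\psi_{n+1}+\sum_{j:\ e_j\in\cD_n}M_j^0f_j.$$
Now \eqref{An} and Lemma \ref{single}(b) give \eqref{iso}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{TH3}:} The map is linear, and it is isometric by Theorems \ref{TH1}(b) and \ref{TH2}. We show that its range is dense. All integrands used below are polynomials in $x$ with coefficients bounded in $t$, so they satisfy \eqref{ORcond}.

First take $h(u,x)=f(u)x$, where $f(u)=L^{-1}\chi((u-\log T)/L)$ and $\chi\in C_c^\infty(-\infty,0)$ has integral one. Then $m(g)=Hd$, and the only other nonzero component is $\psi_2=(Hf-\frac12f')(|x|^2-d)$. Its norm is $O_{d,\chi}(L^{-1/2})$ as $L\to\infty$. So the closure of the range contains the summand $\R$.

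Next let $\chi\in C_c^\infty(-\infty,\log T)$ and $P\in\cP_n$ with $n\ge1$. Take $g=\nabla_xF$, where
$$F(t,x)=\int_t^\infty\chi(\log s)P(s^{-H}x)\frac{ds}s.$$
Then $h=\nabla_x\Phi$ with $\Phi(u,x)=F(e^u,e^{Hu}x)$, and $H\langle x,\nabla_x\Phi\rangle-\partial_u\Phi=\chi(u)P(x)$. Thus the image of $g$ is $(m(g),\chi P,0)$. By translation to the left, mollification and cut-off, the functions $\chi P$ span a dense subspace of $\mathbb S$. So the closure of the range contains $\R\oplus\mathbb S$.

Finally, for $e\in\cD_n$ the third component of the image of $h=\chi e$ is $\chi e$. These functions span a dense subspace of $\mathbb S^\perp$.\qed

\section{Proof of Corollary \ref{COR} and of the examples}\label{last}

\noindent\textbf{Proof of Corollary \ref{COR}:} With the notation \eqref{U}, the orthogonal expansion of $\hat Y(\xi)$ gives $\E\|Y\|_\cH^2=\sum_j\E\|U_jf_j\|_\cH^2$. In \eqref{Ueps} we have $|\hat U^\epsilon|\le|\hat U|$ and $\hat U^\epsilon\to\hat U$ pointwise. Hence $\E\|U_jf_j\|_\cH^2=\lim_{\epsilon\downarrow0}(k^{\epsilon,\epsilon}\rho^{n_j})[f_j]$. Lemmas \ref{uniform} and \ref{single}(a) then give
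$$\E\|Y\|_\cH^2\asymp\sum_j\|f_j\|_{(n_j)}^2.$$
Suppose that this is finite. Then \eqref{Qsum} holds by \eqref{Sj}. Condition (iii) follows from \eqref{sums}, Lemmas \ref{uniform} and \ref{single}(b), and dominated convergence. So the forward integral exists. By Lemma \ref{additive} and (i), the term subtracted in \eqref{ito} is $m(g)+HA(\zeta)$. By \eqref{limit}, the left-hand side of \eqref{ito} is therefore $\sum_jQ_j(f_j)$, which proves the inequality.

If all $\phi_n$ vanish, only non-gradient indices occur, and for these $Q_j\asymp\|\cdot\|_{(n_j)}^2$. The remaining claims follow, since \eqref{Qsum} is necessary for existence.\qed

\medskip
\noindent\textbf{Proof of Example \ref{power}:} Here $h(u,x)=e^{H(1-a)u}|x|^{-a}\mathbf 1_{\{u\le\log T\}}$. Since $\E[|X_w|^{-a}|X_0]\asymp_a(\rho|X_0|+\sqrt{1-\rho^2})^{-a}$ and $a>\frac12$, we have
\begin{equation}\label{twopoint}
\E|X_0X_w|^{-a}\asymp_a\bar w^{H(1-2a)}.
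\end{equation}
This is locally integrable in $w$, so \eqref{stand} holds. Condition (i) holds with $m(g)=0$, by symmetry. Let $G(x)=\int_0^x|y|^{-a}dy$. Then $h=\partial_x\Phi$ with $\Phi(u,x)=G(e^{Hu}x)\mathbf 1_{\{u\le\log T\}}$, and $Hxh-\partial_u\Phi$ is $G(T^Hx)$ times the Dirac mass at $\log T$. Hence $\cN(g)=\operatorname{Var}G(B_T)<\infty$.

By \eqref{twopoint}, $\E[Y_sY_t]\asymp_as^{-aH}t^{-(1-a)H}(t-s)^{H(1-2a)}$ for $0<s<t\le T$. The factor $s^{-aH}t^{-(1-a)H}$ lies between $T^{-H}$ and the integrable function $s^{-H}$. For $\epsilon\le T/2$, it follows that
$$\cV(\epsilon)\asymp_{a,T}\epsilon^{2H-3}\int_0^\epsilon(\epsilon-x)x^{H(1-2a)}dx\asymp_a\epsilon^{3H-1-2aH}.$$
Thus (iii) holds exactly when $a<\frac32-\frac1{2H}$.\qed

\medskip
\noindent\textbf{Proof of Example \ref{sobolev}:} By \eqref{rho}, the correlation of $B_s^{(1)}$ and $B^{(1)}_{s,t}$, $s<t$, is bounded away from $\pm1$. Hence there is $c>0$ such that, for $s,t\in[t_0,T]$,
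$$\tfrac12\operatorname{Var}\big(\langle\xi,B_t\rangle-\langle\xi',B_s\rangle\big)\ge c|\xi-\xi'|^2+c(|\xi|^2+|\xi'|^2)|t-s|^{2H}.$$
For a real Schwartz function $f$ on $\R^d$, Fourier inversion then bounds
$$\int_{[t_0,T]^2}|t-s|^{2H-2}\,\big|\E[f(B_s)f(B_t)]\big|\,dsdt$$
by a constant times
$$\iint|\hat f(\xi)||\hat f(\xi')|e^{-c|\xi-\xi'|^2}(1+|\xi|+|\xi'|)^{2\varsigma}d\xi d\xi'.$$
Since $\varsigma<0$, Young's inequality bounds the latter by a constant times $\|f\|_{W^{\varsigma,2}}^2$. Apply this to the coordinates of $G$ and to $\langle x,G\rangle$, and use \eqref{ito}.\qed

\begin{remark}
Theorem \ref{TH2} is a criterion within the class \eqref{stand}, and we do not claim it outside that class. The assumption makes the centered drift component in \eqref{split} converge on its own. Without it, the two components might diverge at $t=0$ and compensate each other. Also, all our results concern second moments, whereas the sewing arguments of \cite{MP,MM} give moments of every order under their stronger assumptions on $g$.
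\end{remark}

\end{document}
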